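\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\YQS}{\hat{\mathscr{S}}}
\newcommand{\dI}{\mathfrak{S}^*}
\newcommand{\emp}{\varnothing}

\title[Dual Immaculates as Young Quasisymmetric Schurs: A Short Proof]
{A Short Proof of the Young Quasisymmetric Schur Expansion of the
Dual Immaculate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasisymmetric functions, dual immaculate functions,
composition tableaux, Schur operators}

\begin{document}

\begin{abstract}
Allen, Hallam, and Mason proved that the coefficients of a dual immaculate
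quasisymmetric function in the Young quasisymmetric Schur basis count certain
recording tableaux. We give a short proof of their formula that starts from the
tableau definitions and uses no insertion algorithm. The two triple rules
involved say that cells are added to the highest row of a given length and
removed from the lowest one. The formula then follows from one commutation
relation between adding and removing cells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many identities for Schur functions can be proved in two ways. One can build a
bijection by Schensted insertion, or one can view a tableau as a growing
sequence of shapes and commute the operators that add and remove cells.
Fomin~\cite{Fom95} developed the second method systematically. In his treatment
the Cauchy identity comes from a single commutation relation.

The algebra $QSym$ of quasisymmetric functions~\cite{Ges84} has several bases
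that resemble the Schur basis. Haglund, Luoto, Mason, and van
Willigenburg~\cite{HLMvW11} obtained the quasisymmetric Schur functions from
nonsymmetric Macdonald polynomials, and the \emph{Young quasisymmetric Schur
functions} $\YQS_\beta$ of~\cite{LMvW13} are their mirror images. Berg,
Bergeron, Saliola, Serrano, and Zabrocki~\cite{BBSSZ14} reached the \emph{dual
immaculate quasisymmetric functions} $\dI_\alpha$ through creation operators on
the dual algebra $NSym$. Allen, Hallam, and Mason connected the two bases.

\begin{theorem}[{\cite[Theorem 1.1]{AHM18}}]\label{thm:main}
Let $c_{\alpha,\beta}$ count the DIRTs (Definition~\ref{def:dirt}) that have
shape $\beta$ and row strip shape $\alpha^{rev}$. Then, for every composition
$\alpha$,
\[
\dI_\alpha=\sum_\beta c_{\alpha,\beta}\,\YQS_\beta .
\]
\end{theorem}

The proof in~\cite{AHM18} follows the first method. It adapts the insertion
of~\cite{HLMvW11}, determines the recording tableaux, shows that descent sets
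are preserved, justifies an inverse algorithm by a long case analysis, and
compares expansions in the fundamental basis. The later treatments known to us
also rest on insertion. Mason and Searles~\cite{MS21} extend the algorithm in
order to lift the theorem to the polynomial ring. Lee and Oh~\cite{LO25} prove
an analogue of Greene's theorem for Mason's insertion and use it to explain the
positivity by a filtration of $0$-Hecke modules.

Here we prove Theorem~\ref{thm:main} by the second method. A series of
cell-adding operators $A(x)$ generates the Young composition tableaux, and a
series of cell-removing operators $B(y)$ generates the DIRTs. We show that
\[
(1-xy)\,B(y)A(x)=A(x)B(y)+xy\,e,
\]
where $e$ is the projection onto the empty composition. Moving $B(y)$ through a
product of $A$'s then produces one row of an immaculate tableau. The argument
needs no bumping paths, inverse algorithm, or descent sets, and it assumes no
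earlier results.

The operators themselves are not new. Up to reversing compositions, the adding
operators and their relation to tableaux (Lemma~\ref{lem:add}) come from
Bessenrodt, Luoto, and van Willigenburg~\cite{BLvW11}; see
also~\cite{LMvW13,Tew14}. The removing operators come from the Pieri rule
of~\cite{HLMvW11}, except that we allow only the bottom row to be deleted. The
closest earlier work is that of van Willigenburg~\cite{vW19}. It contains the
counterparts of Lemma~\ref{lem:relations}(a)--(c) and uses them, adding one cell
at a time, to construct dual graded and dual filtered graphs. She notes that
Fomin's commutation relation cannot be invoked for these operators, since they
satisfy different relations from his. What we add is the description of DIRTs by
removing operators, the commutation relation displayed above, and the deduction
of Theorem~\ref{thm:main}. Our column-by-column proof of that relation is modeled
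on the ``train argument'' for solvable lattice models~\cite{Bax82}. Building
$\dI_\alpha$ one row at a time also underlies the work of Grinberg~\cite{Gri14}.

Section~\ref{sec:background} gives the definitions. In Section~\ref{sec:ops} we
translate the tableaux into operators and prove the commutation relation.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, a
refinement, and the dual statement. Section~\ref{sec:future} raises two
questions.

\section{Background}\label{sec:background}

A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a list of positive
integers, possibly the empty list $\emp$. Put
$|\alpha|=\alpha_1+\dots+\alpha_\ell$ and
$\alpha^{rev}=(\alpha_\ell,\dots,\alpha_1)$. We identify $\alpha$ with its
left-justified diagram, which has $\alpha_j$ cells in row $j$, counting rows from
the bottom. As in~\cite{AHM18}, the cell $(i,j)$ lies in column $i$ and row $j$.
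A \emph{filling} $T$ of shape $\alpha$ assigns a positive integer $T(i,j)$ to
each cell, and its \emph{weight} $x^T$ is the product of $x_{T(i,j)}$ over all
cells. We set $T(i,j)=\infty$ when $(i,j)$ is outside the diagram.

\begin{definition}[\cite{BBSSZ14}]
An \emph{immaculate tableau} is a filling whose rows weakly increase to the
right and whose first column strictly increases upward. We define
$\dI_\alpha=\sum_T x^T$, where $T$ runs over the immaculate tableaux of shape
$\alpha$.
\end{definition}

\begin{definition}[\cite{LMvW13}]
A \emph{semistandard Young composition tableau} (SSYCT) is an immaculate tableau
$T$ that obeys the \emph{Young triple rule}: there is no cell $(i+1,j)$, with
$i\ge1$, and row $k>j$ such that
\begin{equation}\label{eq:young}
T(i,k)\le T(i+1,j)\le T(i+1,k).
\end{equation}
We define $\YQS_\beta=\sum_T x^T$, where $T$ runs over the SSYCT of shape $\beta$.
\end{definition}

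No column of an SSYCT has a repeated entry. For the first column this is part of
the definition, and an equality $T(i+1,j)=T(i+1,k)$ of entries with $j<k$ would
give~\eqref{eq:young}.

\begin{definition}[\cite{AHM18}]\label{def:dirt}
Let $Q$ be a filling whose entries are $1,\dots,N$, each used once. Cut the list
$1,\dots,N$ into maximal runs in which each number lies strictly to the right of
its predecessor in $Q$. These runs are the \emph{row strips} of $Q$, and their
lengths, in order, form its \emph{row strip shape}. We call $Q$ a \emph{dual
immaculate recording tableau} (DIRT) if
\begin{enumerate}
\item its rows increase to the right;
\item every row strip begins in column $1$;
\item column $1$ increases downward; and
\item it obeys the \emph{recording triple rule}: there is no cell $(i,j)$ and row
$g<j$ such that
\begin{equation}\label{eq:rec}
Q(i,g)<Q(i,j)<Q(i+1,g).
\end{equation}
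\end{enumerate}
\end{definition}

\begin{example}\label{ex:dirt}
Consider two fillings of shape $(2,3)$:
\[
Q=\begin{matrix}1&2&5\\3&4\end{matrix}\,,\qquad\qquad
Q'=\begin{matrix}1&2&4\\3&5\end{matrix}\,.
\]
The first is a DIRT with row strips $1,2$ and $3,4,5$. The second is not a DIRT,
since $5$ begins a row strip in column $2$.
\end{example}

The definition of a row strip in the arXiv text of~\cite{AHM18} mentions only
that its entries occupy distinct columns. That they run from left to right is
used in the proof there and is stated in rule~(2) of the first algorithm
in~\cite[Section 5]{AHM18}. This reading is necessary. Otherwise both $Q$ and
$Q'$ would count toward $c_{(3,2),(2,3)}$, although $x_1^2x_2^3$ has coefficient
$1$ in each of $\dI_{(3,2)}$ and $\YQS_{(2,3)}$.

\section{Adding and Removing Cells}\label{sec:ops}

We work with linear operators on the $\mathbb{Q}$-vector space whose basis is the
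set of all compositions. Products of operators act from right to left.

\begin{definition}
The operators $t_i$ and $d_i$ add and remove a cell in column $i$, as follows.
\begin{itemize}
\item For $i\ge2$, $t_i$ adds a cell to the \emph{highest} row of length $i-1$,
and $d_i$ removes the last cell of the \emph{lowest} row of length $i$.
\item $t_1$ puts a new row of length $1$ on top, and $d_1$ deletes the bottom row
provided that this row has length $1$.
\end{itemize}
If the required row does not exist, the result is $0$.
\end{definition}

For instance, if $\beta=(2,1,2,1)$, then $t_2\beta=(2,1,2,2)$,
$d_2\beta=(1,1,2,1)$, and $d_1\beta=0$. Define formal power series in commuting
variables by
\begin{align*}
A(x)&=\cdots(1+xt_3)(1+xt_2)(1+xt_1),\\
B(y)&=yd_1(1+yd_2)(1+yd_3)\cdots .
\end{align*}
The coefficient of $y^a$ in $B(y)$ is
\[
B_a=\sum_{1=i_1<i_2<\dots<i_a}d_{i_1}d_{i_2}\cdots d_{i_a}.
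\]
Each coefficient of $A(x)$ or $B(y)$ is a well-defined operator, since only
finitely many of its terms are nonzero on a given composition. The next two
lemmas show that the words ``highest'' and ``lowest'' express the two triple
rules.

\begin{lemma}\label{lem:add}
We have
$A(x_n)\cdots A(x_1)\,\emp=\sum_\beta\YQS_\beta(x_1,\dots,x_n)\,\beta$.
\end{lemma}

\begin{proof}
Consider the ways to build a diagram from $\emp$ in $n$ possibly empty rounds,
where each step lengthens a row by one cell or starts a new top row, and the
columns used within a round strictly increase. Write $r$ in the cells added in
round $r$. This is a bijection onto the immaculate tableaux $T$ with entries at
most $n$ and no repeated entry in a column: to recover the steps, list the cells
by increasing entry, breaking ties from left to right.

The nonzero terms of $A(x_n)\cdots A(x_1)\,\emp$ correspond to the constructions
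in which every lengthened row is the highest of its length at that moment. Such a
term is $x^T$ times the shape of $T$. Just before the cell $(i+1,j)$ is added, a
row $k>j$ has a cell in column $i$ if and only if $T(i,k)\le T(i+1,j)$, and it
has a cell in column $i+1$ if and only if $T(i+1,k)<T(i+1,j)$. So row $k$ has
length $i$ at that moment exactly when~\eqref{eq:young} holds. Hence the tableaux
that occur are precisely the SSYCT with entries at most $n$.
\end{proof}

\begin{lemma}\label{lem:remove}
The coefficient of $\emp$ in $B_{\alpha_\ell}\cdots B_{\alpha_1}\beta$ is
$c_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Let $N=|\beta|$. View a filling $Q$ of $\beta$ by $1,\dots,N$ as an order of
removing the cells, largest entry first. Conditions (1) and (3) of
Definition~\ref{def:dirt} say that each cell is removed from the end of its row
and that the rows disappear from the bottom up. Just before $(i,j)$ is removed, a
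row $g<j$ (in the original numbering) has length $i$ exactly when~\eqref{eq:rec}
holds. Thus (1), (3), and (4) together say that every removal from column $i$ is
the one made by $d_i$. Writing $i_r$ for the column of $r$, we obtain a bijection
from the fillings satisfying (1), (3), and (4) to the words $i_1\cdots i_N$ with
$d_{i_1}\cdots d_{i_N}\beta=\emp$.

Row strips correspond to the maximal strictly increasing runs of the word, and a
letter $1$ always starts a new run. So $Q$ satisfies (2) and has row strip shape
$\alpha^{rev}$ if and only if its word is a concatenation of strictly increasing
words of lengths $\alpha_\ell,\dots,\alpha_1$, each starting with $1$. These
words index the terms of $B_{\alpha_\ell}\cdots B_{\alpha_1}$.
\end{proof}

To commute the operators we need some projections. For $i\ge1$, let $q_i$ fix
each composition that has \emph{no} row of length $i$ and send the others to $0$.
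Let $e$ fix $\emp$ and send all other compositions to $0$.

\begin{lemma}\label{lem:relations}
The following relations hold.
\begin{enumerate}
\item[(a)] $d_it_j=t_jd_i$ for $i\ne j$.
\item[(b)] $d_1t_1=t_1d_1+e$.
\item[(c)] $d_it_i-q_i=t_id_i-q_{i-1}$ for $i\ge2$.
\item[(d)] $d_iq_i=t_{i+1}q_i=0$ and $q_it_i=q_id_{i+1}=0$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply each relation to a composition $\beta$.

(a) Since $i\neq j$, the operator $t_j$ creates no row of length $i$, and $d_i$
creates no row of length $j-1$. So if $d_i\beta=0$ or $t_j\beta=0$, both products
vanish. Otherwise each operator selects a row (a new one, in the case of $t_1$).
If these rows differ, each operator selects the same row after the other has
acted, and the products agree. If they coincide, then $j=i+1$ and this row is
both the lowest and the highest of length $i$. It is therefore the only one, and
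both products vanish.

(b) If $\beta\ne\emp$, adding a top row commutes with deleting the bottom row.
Also $d_1t_1\emp=\emp$ and $t_1d_1\emp=0$.

(c) Suppose some row of length $i$ lies below some row of length $i-1$. Then
$q_i\beta=q_{i-1}\beta=0$, and both $d_it_i$ and $t_id_i$ exchange the lowest row
of length $i$ with the highest row of length $i-1$. Otherwise, all rows of length
$i-1$ lie below all rows of length $i$. In this case $d_i$ undoes $t_i$ whenever
$t_i\beta\ne0$, and $t_i$ undoes $d_i$ whenever $d_i\beta\ne0$. That is,
$d_it_i\beta=\beta-q_{i-1}\beta$ and $t_id_i\beta=\beta-q_i\beta$, which gives~(c).

(d) The operators $d_i$ and $t_{i+1}$ require a row of length $i$, while $t_i$
and $d_{i+1}$ produce one.
\end{proof}

\begin{proposition}\label{prop:comm}
We have $(1-xy)\,B(y)A(x)=A(x)B(y)+xy\,e$.
\end{proposition}

\begin{proof}
For $m\ge2$ we have
\begin{equation}\label{eq:local}
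(1+yd_m)(1-xyq_m)(1+xt_m)=(1+xt_m)(1-xyq_{m-1})(1+yd_m).
\end{equation}
Indeed, by Lemma~\ref{lem:relations}(d) the two sides expand to
\[
1+xt_m+yd_m+xy(d_mt_m-q_m)\quad\text{and}\quad
1+xt_m+yd_m+xy(t_md_m-q_{m-1}),
\]
and these agree by (c).

Put $A^{(m)}=(1+xt_m)\cdots(1+xt_1)$ and $B^{(m)}=yd_1(1+yd_2)\cdots(1+yd_m)$. We
claim that for all $m\geq 1$,
\begin{equation}\label{eq:trunc}
B^{(m)}(1-xyq_m)A^{(m)}=A^{(m)}B^{(m)}+xy\,e.
\end{equation}
For $m=1$ this follows from $d_1q_1=0$ and (b). For $m\ge2$ we
use~\eqref{eq:local}, then (a), then induction, and finally $t_me=ed_m=0$:
\begin{align*}
B^{(m)}(1-xyq_m)A^{(m)}
&=B^{(m-1)}(1+xt_m)(1-xyq_{m-1})(1+yd_m)A^{(m-1)}\\
&=(1+xt_m)\,B^{(m-1)}(1-xyq_{m-1})A^{(m-1)}\,(1+yd_m)\\
&=(1+xt_m)\bigl(A^{(m-1)}B^{(m-1)}+xy\,e\bigr)(1+yd_m)\\
&=A^{(m)}B^{(m)}+xy\,e.
\end{align*}

Now apply~\eqref{eq:trunc} to a composition $\beta$ and take the coefficient of
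$x^r$, choosing $m>|\beta|+r$. At most $r$ cells are added, so no diagram that
arises reaches column $m$. We may therefore replace $q_m$, $A^{(m)}$, and
$B^{(m)}$ by $1$, $A(x)$, and $B(y)$.
\end{proof}

\section{Proof of Main Theorem and Related Results}\label{sec:proof}

We first illustrate the theorem with $\alpha=(3,2)$, using
Lemma~\ref{lem:remove}. A term of $B_2$ can send only $(2)$ to $\emp$, and $d_1$
sends only $(1,2)$ to $(2)$. So we must solve $d_id_j\beta=(1,2)$ with
$2\le i<j$. The solutions are
\[
d_2d_3(3,2)=d_2d_3(2,3)=d_3d_4(1,4)=(1,2),
\]
the second of which corresponds to the DIRT $Q$ of Example~\ref{ex:dirt}. The
theorem thus reads $\dI_{(3,2)}=\YQS_{(3,2)}+\YQS_{(2,3)}+\YQS_{(1,4)}$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the identity in the variables $x_1,\dots,x_n$ for every $n$.
For $0\le s\le n$ put
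\[
v_s=A(x_n)\cdots A(x_{s+1})\,\emp,
\]
so that $v_n=\emp$. Since $eA(x)=e$, the coefficient of $\emp$ in each $v_s$ is $1$.

In $B(y)v_s$, move $B(y)$ to the right one factor at a time, using
Proposition~\ref{prop:comm} in the form
\[
B(y)A(x_k)=\frac{1}{1-x_ky}\,A(x_k)B(y)+\frac{x_ky}{1-x_ky}\,e.
\]
The term containing $e$ that splits off at $A(x_k)$ is a multiple of $v_k$,
because $eA(x_{k-1})\cdots A(x_{s+1})\,\emp=\emp$. The term in which $B(y)$ passes
every factor vanishes, because $B(y)\emp=0$. Hence
\begin{equation}\label{eq:row}
B(y)\,v_s=\sum_{k=s+1}^n
\frac{x_ky}{(1-x_ky)(1-x_{k+1}y)\cdots(1-x_ny)}\;v_k .
\end{equation}
Let $R_{a,k}$ be the coefficient of $y^a$ in the fraction multiplying $v_k$. It
is the total weight of the weakly increasing rows of length $a$ that begin with
$k$ and have entries at most $n$. By~\eqref{eq:row} we have
$B_av_s=\sum_{k>s}R_{a,k}v_k$, and so
\[
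B_{\alpha_\ell}\cdots B_{\alpha_1}v_0
=\sum_{1\le k_1<\dots<k_\ell\le n}
R_{\alpha_1,k_1}\cdots R_{\alpha_\ell,k_\ell}\;v_{k_\ell}.
\]
Compare the coefficients of $\emp$. On the right we get the total weight of all
lists of weakly increasing rows of lengths $\alpha_1,\dots,\alpha_\ell$ whose
first entries strictly increase, which is $\dI_\alpha(x_1,\dots,x_n)$. On the
left, Lemmas~\ref{lem:add} and~\ref{lem:remove} give
$\sum_\beta c_{\alpha,\beta}\YQS_\beta(x_1,\dots,x_n)$.
\end{proof}

\subsection{Fixing the first column}

The same proof keeps track of the first column. For a finite set $K$ of positive
integers, let $\dI_{\alpha,K}$ and $\YQS_{\beta,K}$ be the parts of $\dI_\alpha$
and $\YQS_\beta$ contributed by the tableaux whose first column has entry set $K$.

\begin{cor}
For all $\alpha$ and $K$ we have
$\dI_{\alpha,K}=\sum_\beta c_{\alpha,\beta}\,\YQS_{\beta,K}$.
\end{cor}

\begin{proof}
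Replacing $t_1$ by $zt_1$, for a new variable $z$, changes
Lemma~\ref{lem:relations} and Proposition~\ref{prop:comm} only by replacing $e$
with $ze$. Make this replacement with $z=z_k$ in each factor $A(x_k)$. In
Lemma~\ref{lem:add}, a tableau with first column $K$ gains the weight
$\prod_{k\in K}z_k$, and in~\eqref{eq:row} the coefficient of $v_k$ gains the
factor $z_k$. Finish the proof as before and take the coefficient of
$\prod_{k\in K}z_k$.
\end{proof}

\subsection{The dual decomposition in $NSym$}

Let $\{\mathfrak{S}_\alpha\}$ and $\{\hat{\mathbf{s}}_\beta\}$ be the bases of
$NSym$ dual to $\{\dI_\alpha\}$ and $\{\YQS_\beta\}$. Theorem~\ref{thm:main} gives
$\langle\hat{\mathbf{s}}_\beta,\dI_\alpha\rangle=c_{\alpha,\beta}$, so we also
recover the dual form stated in~\cite{AHM18}:
\[
\hat{\mathbf{s}}_\beta=\sum_\alpha c_{\alpha,\beta}\,\mathfrak{S}_\alpha .
\]

\section{Future Directions}\label{sec:future}

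Our proof establishes the formula without constructing the insertion bijection.
In Fomin's setting, a bijective proof of the commutation relation yields a Knuth
correspondence~\cite{Fom95}. Does a bijective reading of~\eqref{eq:local} recover
the insertion of~\cite{AHM18}?

One can also ask whether these operators can be adapted to weak compositions, so
as to give an equally short proof of the polynomial lift of
Theorem~\ref{thm:main} due to Mason and Searles~\cite{MS21}.

\end{document}
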